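# Beyond Lyapunov Spectra: An Exact Transfer Index for Reservoir Forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability–expressivity transfer index (SETI) was recently proposed for locating the best spectral radius of a reservoir computer from its teacher-forced dynamics, on the basis of qualitative numerical agreement. Here we derive a teacher-forced index that determines the forecasting horizon quantitatively. We solve the closed loop of a large, nonleaky, random tanh reservoir with a noisy readout, trained on quasiperiodic or chaotic affine maps of the torus. At weak noise, and in the absence of a dominant spurious mode, the whole distribution of the horizon depends on the spectral radius only through the power of the harmonics resonant with the target, multiplied by their squared delay. This gives explicit optimal radii, which can lie below, between, or beyond the Lyapunov edges. We also prove that for nonleaky reservoirs SETI diverges at zero spectral radius, and that no rule based on the limiting conditional Lyapunov spectrum finds the optimum for all targets.

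---

*Background.—* In reservoir computing (RC), a fixed recurrent network is driven by a signal, a linear readout is fitted, and the output is fed back to produce a forecast [1]. The quality of the forecast depends strongly on the spectral radius $\rho$ of the network, and the best radius need not be at the edge of chaos [2,3]. Du and Wang [4] showed numerically that it matches the Lyapunov edge of none of the bare, teacher-forced, and generative reservoirs. They proposed maximizing

$$\mathrm{SETI}=\frac1N\sum_{i=1}^N\max(0,-\lambda_i)\,\mathrm{std}(\gamma_i),$$

where $\lambda_i$ and $\gamma_i$ are the long-time and finite-time conditional Lyapunov exponents. The product form was postulated, and its agreement with the horizon was described as mainly qualitative.

Existing theory does not close this gap. Mean-field calculations optimize open-loop memory or signal-to-noise ratio [5–7]. Closed-loop analyses treat fixed points [8] or linear reservoirs [9,10]. Conditional and transverse exponents have been linked to attractor reconstruction [11,12]. Rigorous results for nonlinear forecasts [13–15] bound the error from above in terms of a given approximation error, and such bounds cannot show that one radius outperforms another. Is there a teacher-forced quantity that provably determines the horizon?

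Here we find such a quantity for a class of targets on which the nonlinear machine can be solved. We first show why Lyapunov spectra are insufficient. We then resolve the driven response into harmonics, which reduces the trained closed loop to one exact equation. This equation yields the index, the law of the horizon, and the optimal radius. We use the known kernel limit of large reservoirs [16–18] and the known branching representation of compositional kernels [19,20]. The closed-loop solution and its consequences are, to our knowledge, new. All proofs are in the Supplementary Material (SM).

*Target-blind Lyapunov spectra.—* We take the reservoir of Ref. [4] with leaking coefficient $\alpha=1$,

$$r_{n+1}=\tanh(Wr_n+W_{\rm in}u_n).\tag{1}$$

The entries of $W$ and $W_{\rm in}$ are independent centered Gaussians with variances $\rho^2/N$ and $s^2/D$, where $\rho,s>0$. The input $u_n=(\cos\phi_n^d,\sin\phi_n^d)_{d=1}^D$ encodes $D\ge1$ angles obeying

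$$\phi_n=\sum_{j=1}^La_j\phi_{n-j}+\omega\pmod{2\pi}.\tag{2}$$

The $a_j$ are integers with $a_L\ne0$, and $\omega\in\mathbb R^D$. The process is stationary, with any $L$ consecutive values independent and uniform. Put $A(x)=1-\sum_ja_jx^j$. We consider two types of target.

- **Quasiperiodic:** $A=1-x$. We set $x_0=1$ and $\lambda=0$.
- **Chaotic:** $A$ has a simple zero $x_0=e^{-\lambda}\in(0,1)$, and all other zeros have larger modulus. Then $\lambda$ is the maximal Lyapunov exponent. Examples are the doubling map, $A=1-2x$, and Arnold's cat map observed through one angle, $A=1-3x+x^2$.

The readout acts on $r_n/\sqrt N$ plus white Gaussian detector noise of variance $\beta$ per node. Minimizing the mean-square error is then ridge regression with parameter $\beta$. The forecast $\psi_n^d$ is the angle of the $d$th output pair, and its cosine and sine are fed back for $n\ge1$. For $n\le0$ we have $\psi_n=\phi_n$. The horizon $T$ is the first time at which some angle is wrong by more than $\delta$, where $0<\delta<\pi e^{-\lambda}$.

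Let $Z$ be a standard Gaussian. The stationary variance $\Delta$ of the preactivations solves

$$\Delta=\rho^2q+s^2,\qquad q=\mathbb E\tanh^2(\sqrt\Delta Z).$$

Training uses the final states of $M$ independent runs of length $J$. Each run, including the warm-up of the forecast, starts from independent entries $\tanh(\sqrt\Delta Z)$. The *large-reservoir limit* is $N,M,J\to\infty$, in this order, at fixed $\beta$.

For centered Gaussians $h,h'$ with variance $\Delta$ and covariance $X$, Mehler's formula gives

$$F(X):=\mathbb E[\tanh h\tanh h']=\sum_{\ell\ \rm odd}\frac{G_\ell X^\ell}{\ell!},\qquad G_\ell=\big[\mathbb E\tanh^{(\ell)}(\sqrt\Delta Z)\big]^2 .$$

We write $\chi=\rho^2F'(\Delta)$ and $\mu=\rho^2G_1$. The mean-field edge of the bare reservoir is $\rho=1$, and the conditional edge is $\chi=1$ [21].

**Theorem 1.**

(a) Consider Eq. (1) at any finite $N$, with any bounded stationary input and $W=\rho W_0$, where $W_0$ is invertible and may be symmetric or asymmetric. Suppose that the window average of $\sum_i\ln\mathrm{sech}^2(W_{\rm in}u_n)_i$ has nonzero variance. Then $\mathrm{SETI}\ge c_0\ln(1/\rho)$ for small $\rho$, with $c_0>0$.

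(b) In the Gaussian model, the distribution of finite-time conditional exponents over any fixed window converges as $N\to\infty$. The limit depends only on $\rho$, $s$, and the window length.

By (a), maximizing SETI drives a nonleaky reservoir to $\rho=0$. There it sees only $\phi_{n-1}$, which is independent of $\phi_n$ when $L\ge2$. The divergence is logarithmic and is absent for $\alpha<1$, so this does not dispute the scans of Ref. [4]. It does show that SETI is not a general criterion. By (b), any other function of the limiting spectrum selects the same radius for all targets.

*Harmonic-resolved teacher-forced response.—* Information about the target is carried by the overlap between two driven states. Suppose that their input angles at lag $j$ differ by $\theta_j$. The limiting overlap $r\cdot r'/N$ is

$$K(\theta)=F(X_1),\qquad X_j=\rho^2F(X_{j+1})+s^2S(\theta_j),\qquad S(\theta_j)=\frac1D\sum_d\cos\theta_j^d,\tag{3}$$

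with $X_{J+1}=0$ and $J\to\infty$. It has an expansion

$$K(\theta)=\sum_kP_ke^{ik\cdot\theta},\qquad P_k\ge0,$$

over finitely supported sequences $k=(k_1,k_2,\dots)$ in $\mathbb Z^D$ (SM Sec. I).

Let $\mathbf 1_d$ be the $d$th unit vector. We call $k$ *resonant* for channel $d$ if

$$\mathbf 1_d-\sum_{j\ge1}k_jx^j=A(x)\,g(x)\tag{4}$$

for a polynomial $g=\sum_jg_jx^j$ with $g_j\in\mathbb Z^D$. These are the harmonics of the past that equal $e^{i\phi_n^d}$, up to a constant phase, on every target orbit. Let $p$ be their total power $\sum P_k$, and let $\mathbb E_d$ denote the average over them with weights $P_k/p$. Put $\kappa_j=\mathbb E_dk_j^d$.

Neither $p$ nor $\kappa_j$ depends on $d$, and both are teacher-forced averages. If $\theta$ is the difference of two independent target orbits, then

$$p=\langle K(\theta)\cos\theta_0^1\rangle,\qquad p\kappa_j=-\Big\langle\frac{\partial K}{\partial\theta_j^1}\sin\theta_0^1\Big\rangle .\tag{5}$$

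Thus $p$ is the limit of $N^{-1}\|\langle r_ne^{i\phi_n^1}\rangle\|^2$, the squared correlation of the reservoir with its next input. The coefficient $\kappa_j$ is the phase response at lag $j$. No regression is needed to evaluate them.

Define the *defect* of the forecast as the amount by which it violates the target law,

$$b_n=\psi_n-\sum_ja_j\psi_{n-j}-\omega\in(-\pi,\pi]^D .$$

**Theorem 2.** For every $\beta>0$, the forecast converges in law, over any finite number of steps, in the large-reservoir limit. The limiting defect vanishes for $n\le0$ and obeys

$$b_n^d=\arg\Big[\mathbb E_d\exp\Big(-i\sum_{j\ge1}g_j\cdot b_{n-j}\Big)+\eta\,\zeta_n^d\Big],\qquad \eta^2=\frac{\beta}{2p}.\tag{6}$$

The real and imaginary parts of all $\zeta_n^d$ are independent standard Gaussians.

Equation (6) involves no linearization and holds on both sides of the conditional edge. The target trajectory has dropped out of it.

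*Resonant transfer index.—* Put $\kappa(x)=\sum_j\kappa_jx^j$ and $\bar g=\mathbb E_dg^d$. Averaging Eq. (4) gives

$$1-\kappa(x)=A(x)\,\bar g(x).\tag{7}$$

The zeros of $A$ are the modes of the target, and those of $\bar g$ are modes added by the reservoir. We call a radius *transferable* if $x_0$ is a simple zero of $1-\kappa$ and its only zero in $|x|\le x_0$. The resonant transfer index is

$$\boxed{\ \mathcal I(\rho)=p\,\tau^2,\qquad \tau=\sum_{j\ge1}j\,\kappa_j\,e^{-\lambda j}\ }\tag{8}$$

at transferable radii, and zero otherwise. The power $p$ measures expressivity and sets the phase noise injected at each step. The discounted delay $\tau$ measures stability: a phase kick excites the leading mode of the target with amplitude $1/\tau$.

**Theorem 3.** Let $\chi\neq1$, and let $\beta\to0$ in Eq. (6).

(a) For a quasiperiodic target, every radius is transferable, and

$$\frac{\beta\,T}{2\delta^2\,\mathcal I(\rho)}\longrightarrow T_D\quad\text{in law},\tag{9}$$

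where $T_D$ is the exit time of standard Brownian motion from $[-1,1]^D$.

(b) For a chaotic target at a transferable radius, with probability tending to one,

$$T=\left\lceil\frac1{2\lambda}\ln\frac{2(e^{2\lambda}-1)\,\delta^2\,\mathcal I(\rho)}{\beta\,\max_dZ_d^2}\right\rceil,\tag{10}$$

where $Z_1,\dots,Z_D$ are independent standard Gaussians.

(c) For a chaotic target, suppose that $1-\kappa$ has a zero in $|x|<x_0$. Then there are $\delta_0>0$ and $\vartheta<1$, depending on $\rho$, such that for $\delta<\delta_0$ we have $T\le\vartheta\ln(1/\beta)/(2\lambda)$ with probability tending to one.

Equations (9) and (10) have no fitted constants. In both, $\rho$ enters only through $\mathcal I$, and the horizon increases with $\mathcal I$. The radii in case (c) are worse at leading order. In this sense the maximizer $\rho_*$ of $\mathcal I$ is the forecasting optimum, for all quantiles of the horizon at once.

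The index can be evaluated. For a quasiperiodic target with any number of frequencies,

$$\mathcal I=\frac{s^2}{D}\,\frac{\big\langle \sin^2\theta^1\,F'/(1-\rho^2F')^2\big\rangle^2}{\big\langle\sin^2\theta^1\,F'/(1-\rho^2F')\big\rangle}.\tag{11}$$

Here $\theta$ is uniform on the $D$-torus, and $F'$ is evaluated at the solution of $X=\rho^2F(X)+s^2S(\theta)$ of smallest modulus. As chaotic examples with adjustable memory, we take the hyperbolic maps

$$\phi_n=2\phi_{n-1}+\phi_{n-L}+\omega,\qquad L\ge2.\tag{12}$$

**Theorem 4.** Scan $\rho$ over a compact interval in $(0,\infty)$.

(a) For large $D$, all scanned radii are transferable. Up to factors independent of $\rho$, and with relative error tending uniformly to zero as $D\to\infty$,

$$\mathcal I\propto G_3\,\mu^{L-1}\ \ \text{for Eq. (12)},\qquad \mathcal I\propto\frac{G_1}{(1-\mu)^3}\ \ \text{for the quasiperiodic target}.\tag{13}$$

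(b) The maximizers of these two profiles, and the conditional edge, behave as follows.

| | Weak drive, $s\to0$ | Strong drive, $s\to\infty$ |
|---|---|---|
| Chaotic optimum | $1+\dfrac{(L-5)\,s}{\sqrt{8(L-1)}}+o(s)$ | $\sim s\sqrt{\dfrac{L-1}{3}}$ |
| Quasiperiodic optimum | $1+(3s^2/4)^{1/3}+o(s^{2/3})$ | $\sim s\sqrt{\dfrac{6-\pi}{\pi-2}}$ |
| Conditional edge | $1+(3s^2/4)^{1/3}+o(s^{2/3})$ | of order $\sqrt s$ |

The weak-drive chaotic formula also holds for the exact index at every fixed $D\ge1$, provided that $1$ is interior to the scanned interval.

(c) For every $Q>1$ there are $L$, $s$, $D$, and a scanned interval such that no radius in it attains $1/Q$ of the maximal index for both targets.

At weak drive, the chaotic optimum is below the bare edge for $L<5$ and between the two edges for $L>5$. At strong drive, both optima are far beyond both edges. Part (c) quantifies Theorem 1(b). A radius chosen from the limiting spectrum must lose a factor $Q$ in the index of one of the two targets. In Eqs. (9) and (10), this is a factor $Q$ in the quasiperiodic horizon or $\tfrac12\ln Q$ Lyapunov times in the chaotic one.

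*Discussion.—* These results prove, in a solvable setting, the proposal of Ref. [4] that teacher-forced dynamics determine the optimum through a product of expressivity and stability. Both factors must, however, be measured relative to the target. The relevant expressivity is the power in resonant harmonics, and the relevant stability is the resistance of the leading target mode to kicks. The limiting Lyapunov spectrum records neither.

The horizon laws have a narrower scope than the numerical survey of Ref. [4]. They do not cover leaky or symmetric reservoirs, or the Lorenz and Chen flows. They exclude $\chi=1$ and the borderline case in which the innermost zero of $\bar g$ lies on $|x|=x_0$. They also take $N\to\infty$ before $\beta\to0$, so that detector noise dominates finite-size errors. This matters beyond the conditional edge, where the intrinsic chaos of a small reservoir need not average out. Whether an index of the form (8) remains predictive outside this setting is open.

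---

## Supplementary Material

Below, $C$ denotes constants, and $|\cdot|$ is the maximum norm over channels.

### I. Teacher-forced reservoir

**Standard inputs.** We use two theorems of Yang, for finitely many runs and steps of Eq. (1) as $N\to\infty$.

1. Empirical averages of bounded functions of the preactivations converge almost surely to Gaussian expectations. The limiting preactivations are centered and independent of the initial states. Their covariance is $\rho^2$ times the limiting overlap, plus $(s^2/D)\,u\cdot u'$ (Master Theorem [18]).
2. The pair $\{W,W^{\mathsf T}\}$ is asymptotically free from the diagonal matrices formed from bounded functions of the preactivations (Free Independence Principle [22]).

The first theorem gives Eq. (3), because a fresh initial state has zero overlap with any other run and $F(0)=0$.

Since $q/\Delta$ decreases with $\Delta$, the relation $\rho^2=(1-s^2/\Delta)\Delta/q$ is an increasing bijection between $\Delta>s^2$ and $\rho>0$. Gaussian integration by parts gives $F^{(\ell)}(X)=\mathbb E[\tanh^{(\ell)}h\,\tanh^{(\ell)}h']$. Hence $F'>0$, and each derivative is bounded on $[-\Delta,\Delta]$ uniformly in $\Delta$. The Fourier transform of $\mathrm{sech}^2$ gives, for odd $\ell$,

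$$\sqrt{G_\ell}=\int_0^\infty\frac{t^\ell e^{-\Delta t^2/2}}{\sinh(\pi t/2)}\,dt>0.\tag{S1}$$

**Proof of Theorem 1.** The Jacobian at step $n$ is $H_nW$, where $H_n$ is the diagonal matrix with entries $\mathrm{sech}^2(Wr_n+W_{\rm in}u_n)_i$.

(a) Every exponent satisfies $\lambda_i\le\ln(\rho\|W_0\|)$. The standard deviation is subadditive, so for $\rho\|W_0\|<1$,

$$\mathrm{SETI}\ge\frac1N\ln\frac1{\rho\|W_0\|}\ \mathrm{std}\Big(\sum_i\gamma_i\Big).$$

Whether the $\gamma_i$ are defined by QR factorization or by singular values, their sum is $\ln|\det W|$ plus the window average of $\ln\det H_n$. As $\rho\to0$, $Wr_n\to0$ uniformly. The last standard deviation therefore tends to the positive value in the hypothesis.

(b) Let $\Pi=H_wW\cdots H_1W$, where $w$ is the window length. The exponents here are the logarithms of its singular values, divided by $w$. By freeness, each limiting moment of $\Pi\Pi^{\mathsf T}$ is a sum over noncrossing pairings of $W$ with $W^{\mathsf T}$. Each pair contributes $\rho^2$, and each face contributes the normalized trace of the diagonal matrices in it.

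Between paired letters there are equally many factors $W$ and $W^{\mathsf T}$. Each face therefore contains $H_n$ for at most one $n$. Every $H_n$ has limiting law $\mathrm{sech}^2(\sqrt\Delta Z)$, whatever the angles. The moments are thus independent of the target, and they determine the compactly supported limit. ∎

**Trees.** Following Refs. [19,20], set

$$f_\ell=\frac{G_\ell\Delta^\ell}{\ell!\,q},\qquad c=\frac{\rho^2q}{\Delta}=1-\frac{s^2}\Delta .$$

Then $\sum_\ell f_\ell=1$, $\mu=cf_1$, and $\chi=c\sum_\ell\ell f_\ell$.

Grow a tree from an internal root at depth $0$. Each internal vertex has $\ell$ children with probability $f_\ell$. Each child is internal with probability $c$. Otherwise it is a leaf, with a uniformly chosen label $(d,\pm)$. Let $k_j^d$ be the sum of the signs of the channel-$d$ leaves at depth $j$.

Equation (3), divided by $\Delta$, is the generating-function recursion of this tree. At finite $J$ it gives $K=q\,\mathbb E[e^{ik\cdot\theta};\ \text{height}\le J]$. As $J\to\infty$ the convergence is uniform, and

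$$P_k=q\,\Pr(\text{the tree is finite and has index }k).$$

Every $k$ with odd $\sum_{j,d}k_j^d$ has $P_k>0$: attach to the root one unbranched chain for each required leaf. The choice $g=(1+x)\mathbf 1_d$ in Eq. (4) gives such a $k$, so $p>0$. Reversing all signs in a channel $d'\ne d$ preserves weights and resonance, so $\mathbb E_dg^{d'}=0$.

**Moments.** The offspring law has all moments, and the mean number of internal children is $\chi$. A supercritical branching process conditioned on extinction is subcritical. For $\chi\ne1$, the size of a finite tree therefore has all moments.

The same holds for $\deg g$ and $\sum_j|g_j|$. Indeed, suppose that polynomials satisfy $v=(1-zx)\tilde v$. Then

$$\tilde v_j=\sum_{l\le j}z^{j-l}v_l=-\sum_{l>j}z^{j-l}v_l .$$

Using the first sum for $|z|\le1$ and the second for $|z|>1$ gives $|\tilde v_j|\le\sum_l|v_l|$. Dividing by the $L$ linear factors of $A$ in turn bounds $\sum_j|g_j|$ by a polynomial in the tree size.

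**Resonance.** If Eq. (4) holds, then Eq. (2) gives

$$\phi_0^d-\sum_jk_j\cdot\phi_{-j}=g(1)\cdot\omega\pmod{2\pi}.\tag{S2}$$

Otherwise, use Eq. (2) repeatedly to express the left side through $L$ consecutive earlier values. This subtracts integer multiples of $x^jA(x)$ from the left side of Eq. (4), and it leaves a nonzero integer remainder. Those $L$ values are independent and uniform, so the left side of Eq. (S2) is uniform. Applying this with $\omega=0$ to the Fourier series of $K$ proves Eq. (5).

### II. Closed-loop reservoir

**Proof of Theorem 2.** At fixed $M$ and $J$, the dual form of ridge regression expresses the noiseless output and the noise covariance $\beta W_{\rm out}W_{\rm out}^{\mathsf T}$ as continuous functions of finitely many overlaps. These overlaps converge as $N\to\infty$. They are uniformly Lipschitz in the finitely many fed-back angles, because $\|W\|$ and $\|W_{\rm in}\|/\sqrt N$ stay bounded. The convergence is therefore uniform in those angles.

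The limiting Gram matrix is that of the kernel $K$, plus $q-K(0)$ on the diagonal. This excess changes the ridge parameter and the noise covariance by $O(1/M)$. As $M\to\infty$, the law of large numbers in the reproducing-kernel space shows that the fit to $z^d=e^{i\phi_0^d}$ converges in that space to $\mathcal K(\mathcal K+\beta)^{-1}z^d$. Here $\mathcal K$ is the integral operator of $K$ on target histories.

By the resonance calculation, at an arbitrary history $\psi$,

$$(\mathcal Kz^d)(\psi)=p\,\mathbb E_d\exp i\Big[\sum_jk_j\cdot\psi_{n-j}+g(1)\cdot\omega\Big].\tag{S3}$$

At finite $J$ the weights are those of trees of height at most $J$, and they converge in total variation as $J\to\infty$.

On target histories, Eq. (S3) equals $pz^d$. Thus $z^d$ is an eigenfunction, and the noiseless output is Eq. (S3) divided by $p+\beta$. The functions $\cos\phi_0^d$ and $\sin\phi_0^d$ are orthogonal eigenfunctions of mean square $1/2$. Hence $W_{\rm out}W_{\rm out}^{\mathsf T}$ tends to $p/[2(p+\beta)^2]$ times the identity.

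Now apply Eq. (4) to the sequence $\psi$, with $x$ acting as the backward shift. Since $g_0=\mathbf 1_d$, the bracket in Eq. (S3) equals

$$\hat\psi_n^d-\sum_{j\ge1}g_j\cdot b_{n-j}\pmod{2\pi},\qquad \hat\psi_n=\sum_ja_j\psi_{n-j}+\omega .$$

Factor $pe^{i\hat\psi_n^d}/(p+\beta)$ out of the noisy output. The angle $\hat\psi_n^d$ is determined by the past, so this rotation leaves the noise white and isotropic. Taking the argument gives Eq. (6).

The noise is nondegenerate, so the angle is almost surely continuous at the limiting output. Convergence in law follows by induction on $n$. ∎

### III. Forecasting horizon

Write $\zeta=\xi'+i\xi$, and put

$$V_n=\sum_{j\ge1}\bar g_jb_{n-j},\qquad B_n=\eta|\zeta_n|+\max_{t<n}|b_t| .$$

Define the remainder $R_n$ by

$$\sum_{j\ge0}\bar g_jb_{n-j}=\eta\xi_n+R_n .\tag{S4}$$

By the moment bounds on $g$, the bracket in Eq. (6) has real part $1+\eta\xi_n'+O(B_n^2)$ and imaginary part $\eta\xi_n-V_n+O(B_n^3)$. For small $B_n$ this gives, channel by channel,

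$$R_n=-\eta\xi_n'(\eta\xi_n-V_n)+O(B_n^3).\tag{S5}$$

Since $|b_n|\le\pi$, the bound $|R_n|\le CB_n^2$ holds for all $B_n$.

Lift the error $\psi-\phi$ to the real sequence $e$ that solves $e_n=\sum_ja_je_{n-j}+b_n$ and vanishes for $n\le0$. By Eq. (7), the generating functions satisfy

$$b=\frac{\eta\xi+R}{\bar g},\qquad e=\frac{\eta\xi+R}{1-\kappa}.\tag{S6}$$

We use the same sequence $\zeta$ for all $\eta$.

**Proof of Theorem 3(a).** For a rotation, all $\theta_j$ in Eq. (5) equal one uniform $\theta$. Differentiating Eq. (3) gives

$$p\kappa_j=\frac{s^2}D\big\langle\sin^2\theta^1\,F'\,(\rho^2F')^{j-1}\big\rangle>0.\tag{S7}$$

Also $\sum_j\kappa_j=1$ by Eq. (7). The only zero of $1-\kappa$ in the closed unit disk is therefore $x=1$, and $\bar g(1)=\tau>0$. This proves transferability. By Wiener's lemma, $1/\bar g$ has summable coefficients.

Fix $t_0$ and consider $n\le t_0/\eta^2$. With probability tending to one, all these $|\zeta_n|$ are at most $\eta^{-0.05}$. For small $\eta$, induction in Eq. (S6) then gives

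$$|b_n|\le C(\eta^{0.95}+\eta^{1.8})\le\eta^{0.9}.$$

The cubic terms in Eq. (S5) sum to $O(\eta^{0.7})$. The quadratic terms, stopped when $|b|$ first exceeds $\eta^{0.9}$, are martingale differences of total variance $O(\eta^{1.8})$. By Doob's inequality, the partial sums of $R$ tend uniformly to zero in probability.

Sum Eq. (S4) over time. Its left side becomes

$$\sum_j\bar g_je_{n-j}=\tau e_n+O\Big(\eta^{0.9}\sum_jj|\bar g_j|\Big).$$

Thus $\tau e_n=\eta\sum_{t\le n}\xi_t+o(1)$, uniformly in probability. By Donsker's theorem, $\tau e_{\lfloor t/\eta^2\rfloor}$ converges to standard Brownian motion. The exit time from a cube is almost surely continuous on Brownian paths, so $\eta^2T/(\tau\delta)^2\to T_D$. This is Eq. (9). ∎

**Proof of Theorem 3(b).** Choose $0<\lambda'<\lambda$ such that $x_0$ is the only zero of $1-\kappa$ in $|x|\le e^{-\lambda'}$. The series of $1/\bar g$ converges absolutely in that disk. Since $\tau=x_0\kappa'(x_0)\neq0$, the coefficients of $1/(1-\kappa)$ are $e^{\lambda n}/\tau+O(e^{\lambda'n})$.

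Almost surely $\sup_n|\zeta_n|e^{-\lambda'n}<\infty$. Fix such a realization, and let constants depend on it. Put $n_0=\lambda^{-1}\ln(1/\eta)+t_0$, with $t_0$ arbitrary and fixed. Then $\eta e^{\lambda'n_0}\to0$, so induction in Eq. (S6) gives $B_n\le C\eta e^{\lambda'n}$ for $n\le n_0$.

The contribution of $R$ to $e_n$ is at most

$$C\eta^2\sum_{t\le n}e^{\lambda(n-t)}e^{2\lambda't}\le C\eta e^{\lambda n}\cdot\eta e^{\lambda'n_0}.$$

Uniformly for $n\le n_0$, we obtain

$$e_n=\frac{\eta e^{\lambda n}}\tau\Big[\sum_{t\ge1}e^{-\lambda t}\xi_t+O\big(ne^{-(\lambda-\lambda')n}\big)+o(1)\Big].$$

The components of the sum are $Z_d/\sqrt{e^{2\lambda}-1}$. Taking $t_0$ large, the first time that $|e_n|>\delta$ is given by Eq. (10), with an added $o(1)$ inside the ceiling. At that time $|e_n|\le\delta e^\lambda[1+o(1)]<\pi$, so the lifted and angular errors agree. Since $\ln\max_dZ_d^2$ has a density, the $o(1)$ changes the ceiling with vanishing probability. ∎

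**Proof of Theorem 3(c).** The zero $x_1$ with $|x_1|<x_0$ is a zero of $\bar g$, and $x_1\ne0$. Choose $x_2\in(|x_1|,x_0)$ such that $\bar g$ has no zero of modulus $x_2$. Put

$$n_1=\Big\lceil\frac{\ln\eta}{\ln x_2}\Big\rceil,\qquad \|v\|=\sum_n|v_n|x_2^n,\qquad Y=1+\sum_n|\zeta_n|^2x_2^n .$$

Suppose that $T>n_1$. Then $|b_n|\le C\delta$ for $n\le n_1$. With tildes denoting generating functions truncated at $n_1$, Eq. (S4) reads

$$\bar g\,\tilde b=\eta\tilde\xi+\tilde R+E.\tag{S8}$$

The boundary term $E$ has bounded coefficients and contains only powers above $n_1$, so $\|E\|\le C\eta$.

Multiplying by the absolutely convergent Laurent series of $1/\bar g$ on $|x|=x_2$ gives $\|\tilde b\|\le C(\eta Y+\|\tilde R\|)$. The bound on $R_n$ gives $\|\tilde R\|\le C\delta\|\tilde b\|+C\eta^2Y$. These constants are deterministic. For small $\delta$ we conclude that $\|\tilde b\|\le C\eta Y$, and hence $B_n\le CY\eta x_2^{-n}$ for $n\le n_1$.

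Evaluate Eq. (S8) at $x_1$, where its left side vanishes:

$$|\tilde\xi(x_1)|\le CY^2\sum_{n\le n_1}\eta x_2^{-n}\Big(\frac{|x_1|}{x_2}\Big)^n+C\frac{|x_1|^{n_1}}\eta .$$

The right side tends to zero with $\eta$, by dominated convergence. If $T>n_1$ along a sequence $\eta\to0$, then $\sum_n\xi_nx_1^n=0$, an event of probability zero. Almost surely, therefore, $T\le n_1$ for small $\eta$. Since $\ln(1/x_2)>\lambda$, the claim follows. ∎

### IV. Optimal spectral radius

Let $X_*\le\Delta$ be the smallest positive solution of $X=\rho^2F(X)+s^2$. By convexity, $\rho^2F'(X_*)\le1$.

**Quasiperiodic profile.** For $|S|<1$ we have $|X|<X_*$, so $\rho^2F'(X)<1$. Summing Eq. (S7) with weights $1$ and $j$ gives $p$ and $p\tau$. This proves Eq. (11).

Regard $\Psi(S)=F(X)$ as a function of $S$. Then

$$\Psi'=\frac{s^2F'}{1-\rho^2F'},\qquad \frac1{1-\rho^2F'}=1+\frac{\rho^2\Psi'}{s^2}.$$

Also $\Psi/q$ is the generating function of the number of leaves of a finite tree, which is odd. Hence

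$$0\le\Psi'(S)-\Psi'(0)\le\sup_{\ell\ge3}\ell|S|^{\ell-1}\le\frac{3S^2}{1-|S|}.$$

The average $\langle(1-|S|)^{-4}\rangle$ is finite for $D\ge9$, because $1-|S|$ vanishes quadratically at two points of the torus. It is nonincreasing in $D$, by Jensen's inequality applied to leave-one-out means. Since $\langle S^8\rangle\to0$, the Cauchy–Schwarz inequality gives $\Psi'(S)\to\Psi'(0)$ in mean square, uniformly in $\rho$. Equation (11) now yields

$$D\,\mathcal I\to\frac{s^2G_1}{2(1-\mu)^3}$$

uniformly on the scanned interval.

**Chaotic profile.** Here $2x_0+x_0^L=1$, so $x_0<1/2$. By the triangle inequality, $x_0$ is the only zero of $A$ in $|x|\le x_0$. Put $\varepsilon=s^2/D$. The following estimates are uniform in $D$, in bounded $s$, and in the scanned radii.

Give each channel-1 leaf at depth $j$ the weight $2^{-j}$. Let $\Sigma_4$ be the sum, over sets of four such leaves, of the products of their weights. Let $\Omega$ be the total weight left after removing the three shallowest such leaves. A *core* is a triple of leaves labeled $(1,+)$ at depths $1,1,L$.

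*Step 1: $q\,\mathbb E[\Sigma_4;\text{finite}]=O(\varepsilon^4)$.* Define

$$\Xi_J(t)=\rho^2F\big(\Xi_{J-1}(t/2)\big)+s^2+\varepsilon t,\qquad\Xi_0=0 .$$

Then $q\,\mathbb E[\Sigma_4;\text{height}\le J]$ is the coefficient of $t^4$ in $F(\Xi_J(t/2))$. We have $\Xi_J(0)\le X_*$. For $m\ge1$, the $m$th coefficient of $\Xi_J$ is therefore at most $2^{-m}$ times that of $\Xi_{J-1}$, plus a source term. The source is $\varepsilon$ for $m=1$. For $m>1$ it is a bounded combination of products of lower coefficients whose orders sum to $m$. By induction on $m$, the $m$th coefficient is $O(\varepsilon^m)$ uniformly in $J$.

*Step 2: resonant trees.* Resonance for channel 1 requires $\sum_jk_j^1x_0^j=1$. Consider a signed sum of at most three powers $x_0^j$ with $j\ge1$.

- Unless it has three positive terms, it is at most $2x_0<1$.
- If it has three positive terms and fewer than two have $j=1$, it is at most $x_0+2x_0^2<1$.
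- Otherwise it equals $1+x_0^j-x_0^L$ for some $j$.

Every such sum, except that of a core, thus differs from $1$ by at least a constant $c_1>0$.

It follows that in a resonant tree either the three shallowest channel-1 leaves form a core, or $\Omega\ge c_1$. In the first case $\Sigma_4\ge2^{-L-2}\Omega$. In the second case $\Sigma_4\ge\Omega^4/24\ge(1+\Omega)/C$. In both cases,

$$\Big|\sum_jk_j^1x^j-2x-x^L\Big|\le C\Sigma_4\qquad(|x|\le1/2).\tag{S9}$$

By Step 1, resonant trees without a core contribute $O(\varepsilon^4)$ to $p$.

*Step 3: trees with a core.* The trees whose only leaves form a core contribute

$$p_0=\tfrac12(\varepsilon/2)^3G_3\,\mu^{L-1}.$$

Mark the $(1,+)$ leaves in Eq. (3) at $\theta=0$, and differentiate twice at depth $1$ and once at depth $L$. This shows that $q\,\mathbb E[\text{number of cores};\text{finite}]$ equals

$$U=\tfrac12(\varepsilon/2)^3F'''(X_*)\,[\rho^2F'(X_*)]^{L-1}=p_0[1+O(X_*^2)].$$

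The last step uses that $F'$ and $F'''$ are even.

Suppose that a tree has a marked core and further leaves. Fix its shape and all labels except that of one further leaf. At most one of the $2D$ labels of that leaf gives resonance, since different labels give different values of $\sum_jk_jx_0^j$. Hence

$$p_0\le p\le p_0+\frac{U-p_0}{2D}+C\varepsilon^4 .$$

Since $p_0$ is of order $\varepsilon^3$, Eq. (S9) gives $\kappa(x)=2x+x^L+O(\varepsilon)$ on $|x|\le1/2$. For small $\varepsilon$, Rouché's theorem gives transferability, and Cauchy's estimate gives $\tau=2x_0+Lx_0^L+O(\varepsilon)$. Thus

$$\mathcal I=\tfrac12(2x_0+Lx_0^L)^2\Big(\frac{s^2}{2D}\Big)^3G_3\,\mu^{L-1}\Big[1+O\Big(\frac{s^2+X_*^2}{D}\Big)\Big].\tag{S10}$$

This completes the proof of Theorem 4(a).

**Weak drive.** Expanding tanh at small $\Delta$ gives

$$q=\Delta-2\Delta^2+O(\Delta^3),\qquad G_3=4[1-8\Delta+O(\Delta^2)],$$

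$$f_1=1-\tfrac23\Delta^2+O(\Delta^3),\qquad \sum_\ell\ell f_\ell=1+\tfrac43\Delta^2+O(\Delta^3).$$

By Eq. (S1), $G_1$ and $G_3$ decrease strictly with $\Delta$, and at large $\Delta$ they satisfy $G_1\sim2/(\pi\Delta)$ and $G_3\sim2/(\pi\Delta^3)$. In particular, $f_1$ is bounded away from $1$ when $\Delta$ is bounded away from $0$.

We first check that $X_*\to0$ uniformly on the scanned interval as $s\to0$. Fix $\Delta_0>0$. If $\Delta\le\Delta_0$, then $X_*\le\Delta_0$. If $\Delta>\Delta_0$, then $\mu\le1-c_2$ for some $c_2>0$. For small $s$, the map $X\mapsto\rho^2F(X)+s^2$ then sends $2s^2/c_2$ below itself, so $X_*\le2s^2/c_2$. The relative error in Eq. (S10) therefore vanishes uniformly, even at fixed $D$.

The chaotic profile $G_3\mu^{L-1}$ is at most $4$, and it tends to $4$ at $\Delta=s$. Any maximizer must therefore have $\Delta\to0$ and $s^2/\Delta\to0$. In this range the error in Eq. (S10) is $o(\Delta)$, and

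$$\ln\mathcal I=\text{const}-\Big[8\Delta+(L-1)\frac{s^2}\Delta\Big][1+o(1)].$$

The same expansion holds for the profile itself. Hence $\Delta_*\sim s\sqrt{(L-1)/8}$. Substitution into $\rho^2=1+2\Delta-s^2/\Delta+o(s)$ gives the chaotic entry of the table.

The quasiperiodic profile diverges at $\Delta=s^{2/3}$ as $s\to0$. Its maximizers thus have $\mu\to1$, which again forces $\Delta\to0$ and $s^2/\Delta\to0$. Then $G_1\to1$ and

$$1-\mu=\Big(\tfrac23\Delta^2+\frac{s^2}\Delta\Big)[1+o(1)].$$

Minimizing gives $\Delta_*^3\sim3s^2/4$ and $\rho_*-1\sim\Delta_*$.

The edge condition $(1-s^2/\Delta)\sum_\ell\ell f_\ell=1$ also forces $\Delta\to0$. It gives $s^2/\Delta\sim\tfrac43\Delta^2$, and hence the same leading value.

**Strong drive.** As $s\to\infty$, we have $\Delta=s^2/(1-c)\to\infty$, $q\to1$, and $f_1\to2/\pi$, uniformly in $c\in(0,1)$. After rescaling, the profiles in Eq. (13) converge uniformly to

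$$c^{L-1}(1-c)^3\qquad\text{and}\qquad\frac{1-c}{(1-2c/\pi)^3}.\tag{S11}$$

Their unique maximizers are $c=(L-1)/(L+2)$ and $c=(6-\pi)/4$. The relation $\rho^2\sim s^2c/(1-c)$ gives the two optima. At the conditional edge, $\rho^{-2}=\mathbb E\,\mathrm{sech}^4(\sqrt\Delta Z)$ is of order $\Delta^{-1/2}$. Then $\Delta\sim s^2$, and $\rho$ is of order $\sqrt s$. This proves Theorem 4(b).

Finally, divide each function in Eq. (S11) by its maximum. The results are at most $CL^3c^{L-1}$ and $C(1-c)$, with $C$ independent of $L$. Choose $c_3<1$ so that the second is below $1/(2Q)$ for $c\ge c_3$. Then choose $L$ so that the first is below $1/(2Q)$ for $c\le c_3$. Take $s$ large, then an interval containing both optima, and then $D$ large. This proves Theorem 4(c). ∎
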